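\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\trid}{\triangleright}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}
\title{Local invariants of comtes and welded knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study invariants of comtes and of welded knots which have finite rank, that is, which can be computed by cutting a diagram in two and pairing finite dimensional vectors. On connected comtes with a bounded number of generators, every such invariant is a linear combination of quandle cocycle invariants. On welded knots, it factors through virtually solvable groups, and on a subgroup of finite index it is a function of the Alexander polynomial. We deduce that the value of the Jones polynomial at $t$ is not determined by finitely many such invariants unless $t^4=1$ or $t^6=1$.
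\end{abstract}
\maketitle

\section{Introduction}
\subsection{Outline}
A comte is a Wirtinger presentation, drawn as a graph, together with a flow on this graph. Gra\~na and Turaev \cite{gt} introduced comtes, extended the quandle cocycle invariants to them, and asked for a similar treatment of the Conway and Jones polynomials. Between virtual knots, which have a Jones polynomial \cite{ka}, and comtes lie the welded knots \cite{frr,sa}, and the question arises for them as well.

A useful extension of a knot invariant should be local, in the way that state sums and skein theories are. We express locality by a weak condition taken from graph theory \cite{fls}: the matrix of values of the invariant on diagrams glued from two pieces should have finite rank. We assume no multiplicativity, no positivity and no bound on the growth of the ranks. In this paper we show that this condition leaves room for little besides finite quandles and Fox calculus.

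For comtes we obtain a converse to the construction of \cite{gt}. On connected comtes whose quandles have at most $k$ generators, any invariant of finite rank is a linear combination of quandle cocycle invariants (Theorem \ref{th:comte}). Thus neither the Conway nor the Jones polynomial has a local extension to comtes.

For long welded knots there is a further example, the Alexander polynomial. Such a knot is given by a list of conjugating words in a free group. We show that an invariant of finite rank sees these words only through a virtually solvable linear group (Theorem \ref{th:rep}). If the words lie in a certain subgroup of finite index, the invariant is a polynomial in finitely many values and derivatives of the Alexander polynomial (Theorem \ref{th:alex}).

We then return to classical knots. Let $t^4\ne1$ and $t^6\ne1$. For any bound on the rank, we construct infinitely many knots whose Jones polynomials take distinct values at $t$, but which no welded invariant within this bound distinguishes from the unknot (Theorem \ref{th:jones}). The condition on $t$ is sharp. The excluded values are exactly the easy points in the complexity theorem of Jaeger, Vertigan and Welsh \cite{jvw}.

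The closest earlier result is the theorem of Habiro, Kanenobu and Shima \cite{hks,hs} that finite type invariants of ribbon $2$-knots come from the Alexander polynomial; see \cite{bd,my} for long welded knots. Our invariants need not be of finite type or have a perturbative expansion. Welded analogs of $R$-matrices and of Hecke algebras are studied in \cite{kmrw,dmr}. Theorem \ref{th:rep} is parallel to the results of Formanek--Procesi \cite{fp} and Hanany \cite{ha} on representations of $\operatorname{Aut}(F_n)$. Its proof joins two strands into one, so it does not decide whether the welded braid groups are linear.

\subsection{Definitions}
We use the terminology of \cite{gt}. A comte $\G$ is a finite oriented graph with an integral flow, each arrow being labeled by a vertex. Its quandle $Q(\G)$ is generated by the vertices, with a relation $a\trid b=c$ for each arrow from $b$ to $c$ labeled $a$. Isotopy is generated by the following moves, in which vertices may coincide.
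\begin{itemize}
\item[R0] Delete a vertex of valence $1$ which is not a label, and its arrow.
\item[R1] Contract an arrow labeled by one of its ends.
\item[R2] Fold two arrows with a common label and a common source (or target), adding their flows.
\item[R3] Given arrows expressing $t=a\trid b$, $u=a\trid c$, $r=b\trid c$, $s=t\trid u$ and $s=a\trid r$, shift the flow around the square formed by the last four, or delete one of these four if its flow is $0$.
\end{itemize}
A \emph{$k$-pointed comte} is a comte with marked vertices $x_1,\dots,x_k$, not necessarily distinct. The product $\G\G'$ of two of them is their disjoint union with corresponding marked vertices identified. All invariants in this paper take values in $\CC$. An invariant $f$ of comtes has \emph{finite rank} if for each $k$ the matrix $(f(\G\G'))$, indexed by $k$-pointed comtes, has finite rank.

A \emph{welded string link} with $n$ strands is a Gauss diagram on $n$ numbered oriented intervals, up to the Reidemeister moves and the exchange of adjacent arrowtails. These links form a monoid $S_n$; in a product $TT'$ one runs through $T'$ first. The elements of $S_1$ are the \emph{long welded knots}. A \emph{context} for $S_n$ consists of a string link $C\in S_{n+1}$ and an ordering of $\{1,\dots,n\}$. For $T\in S_n$, let $C[T]$ be the long welded knot which runs alternately through the strands of $C$ and, in the given order, through those of $T$. For an invariant $f$ of long welded knots, let $\operatorname{rk}_n(f)$ be the rank of the matrix $(f(C[T]))$. We say that $f$ has \emph{finite rank} if $\operatorname{rk}_n(f)$ is finite for all $n$. Invariants of closed welded knots are included, by composition with the closure.

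\subsection{Examples}\label{ss:ex}
An invariant has finite rank as soon as it is a pairing of vectors assigned to the two pieces in finite dimensional spaces. This covers state sums with finitely many colors, invariants defined by $R$-matrices, and skein theories with finite dimensional spaces of tangles. In particular, it covers the state sums $\Phi(\G,X,\theta)$ of \cite{cjkls,gt}, where $X$ is a finite quandle and $\theta$ is a $2$-cocycle with values in $\CC^\times$.

Let $K$ be a long welded knot diagram with consecutive arcs $x_0,\dots,x_b$. Write the Wirtinger relations as $x_i=w_ix_{i-1}w_i^{-1}$ and denote by $|w|$ the exponent sum of a word $w$. Let $\partial_k$ be the Fox derivatives, evaluated at $x_0=\dots=x_b=t$. Set
\begin{equation}\label{eq:alex}
D=\det\bigl(\delta_{ik}-t^{|w_i|}\delta_{i-1,k}-(1-t)\partial_kw_i\bigr)_{1\le i,k\le b},
\qquad \Delta_K=t^{-D'(1)}D .
\end{equation}
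This is the normalized Alexander polynomial \cite{hks,my}. It is congruent to $1$ modulo $(t-1)^2$, and for a classical knot it is the Conway polynomial at $z=t^{1/2}-t^{-1/2}$.

Its values and derivatives at any $t\neq0$ have finite rank. Indeed, fix the ordering in the context and subdivide $C[T]$ at the $2n$ junctions. The matrix in \eqref{eq:alex} is then block diagonal except for $2n$ entries, so $D$ is a sum of at most $4^n$ products of a function of $C$ and a function of $T$. The number $D'(1)$ counts with signs the arrows whose tail comes after their head, and this count is additive.

\section{Invariants of comtes}
In this section we determine the invariants of comtes of finite rank. The flow of $\G$ is a quandle $2$-cycle. We denote its class by $[\G]\in H_2^Q(Q(\G))$.

\subsection{Comtes with a finite quandle}
The following lemma is a form of Tietze's theorem. See \cite{amy,wi} for related statements on Wirtinger presentations.

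\begin{lemma}\label{lm:tietze}
A comte $\G$ with finite quandle is determined up to isotopy by the isomorphism class of the pair $(Q(\G),[\G])$.
\end{lemma}
\begin{proof}
Let $X=Q(\G)$. Let $\G_X$ be the graph with vertex set $X$ and one arrow from $b$ to $a\trid b$ labeled $a$ for each pair $a,b$. Consider the following operations on a comte: adding a leaf by R0, a loop by R1, or the fourth side of a square by R3, always with flow $0$; and folding by R2. (If some of the arrows needed for R3 coincide, we first double them by R2 and fold them back afterwards.) Each operation is a homomorphism of graphs which preserves the quandle and pushes the flow forward.

Apply these operations to $\G$ in an infinite sequence $\G=\G_0\to\G_1\to\cdots$, so that any operation which becomes possible is eventually performed. In the direct limit, each vertex has exactly one outgoing and one incoming arrow with any given label, and the quandle axioms hold. The limit is thus the graph of a quandle, which must be $X$. As $\G_X$ and $\G$ are finite, for large $j$ the map $\G_j\to\G_X$ has a section whose image $\G'$ contains the image of $\G$.

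Now go through the added arrows in the order of their creation. Each has its label and one end among the earlier vertices, which by induction lie in $\G'$. Hence it lies in $\G'$ or can be folded with an arrow of $\G'$. These foldings are compatible with the map to $\G_X$, so they make no identifications inside $\G'$. Thus $\G$ is isotopic to $\G_X$ with a flow representing $[\G]$. Two such flows differ by degenerate chains and by boundaries of $3$-chains. These changes are realized by R1 and R3 respectively.
\end{proof}

\subsection{Quandle cocycle invariants characterized}
\begin{theor}\label{th:comte}
Let $f$ be an invariant of comtes of finite rank and let $k\ge1$. There are finitely many finite quandles $X_\alpha$, cocycles $\theta_\alpha$ and numbers $c_\alpha$ such that
$$f(\G)=\sum_\alpha c_\alpha\,\Phi(\G,X_\alpha,\theta_\alpha)$$
for every connected comte $\G$ whose quandle has $k$ generators. On these comtes $f$ takes only finitely many values.
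\end{theor}
\begin{proof}
A \emph{term} of length $p$ is an expression $z_p\trid^{\pm1}(\cdots(z_1\trid^{\pm1}z_0))$ whose letters $z_i$ are marked vertices. It is drawn as a path of $p$ arrows starting at $z_0$. For terms $u,v$, let $E(u,v)$ be the pointed comte with zero flow obtained from their two paths by identifying the final vertices. Multiplication by $E(u,v)$ imposes the relation $u=v$ on the quandle. By R2, the square of $E(u,v)$ folds to $E(u,v)$.

Linear combinations of $(k+1)$-pointed comtes, modulo the kernel of the form $f(\G\G')$, make up a finite dimensional commutative algebra. Such an algebra has finitely many idempotents. Put $y=x_{k+1}$ and call two terms $u,v$ in $x_1,\dots,x_k$ \emph{equivalent} if $E(u,y)=E(v,y)$ in this algebra. There are finitely many classes. If $u,v$ are equivalent and $\G$ is $k$-pointed, then, adding $y$ to $\G$ as an isolated vertex in the two middle expressions, we have
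$$f(\G E(u,v))=f(\G E(u,y)E(v,y))=f(\G E(u,y))=f(\G).$$
The last equality follows from R0.

Choose $\ell$ such that every term $u$ is equivalent to a term $\bar u$ of length $\le\ell$. Let $E$ be the product of the $E(u,\bar u)$ over all $u$ of length $\ell+1$. Then $f(\G E)=f(\G)$ for all $\G$. Every element of $Q(E)$ is represented by a term of length $\le\ell$, so $Q(E)$ has finite order $M$.

Let $\G$ be as in the theorem. By R0 we may assume that $Q(\G)$ is generated by $k$ marked vertices. Let $X(\G)$ be the image of $Q(\G)$ under the product of all its homomorphisms to quandles of order $\le M$. Its order is bounded in terms of $k$ and $M$. Multiplying $\G$ by finitely many comtes $E(u,v)$, we obtain a comte $\tilde\G$ with quandle $X(\G)$. Since $Q(\G E)$ is a quotient of $Q(E)$, it has order $\le M$ and is a quotient of $X(\G)$. Hence $\G E$ and $\tilde\G E$ have the same quandle and the same class. By Lemma \ref{lm:tietze}, $f(\G)=f(\tilde\G)$, and this number depends only on the pair $P(\G)=(X(\G),[\tilde\G])$.

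Let $\mathcal P$ be the set of isomorphism classes of pairs $(X,z)$, where $X$ is a connected quandle with $k$ generators which embeds in a product of quandles of order $\le M$, and $z\in H_2^Q(X)$. The group $H_2^Q$ of a finite connected quandle is finite \cite{eg,ln}. So $\mathcal P$ is finite, which proves the last assertion.

We finish with an argument of Lov\'asz \cite{lo}. For $P,P'\in\mathcal P$, let $h(P,P')$ be the number of homomorphisms of pairs $P\to P'$. Each homomorphism factors through its image, which is again in $\mathcal P$. This expresses the matrix $h$ as a product of the matrix counting surjections, an invertible diagonal matrix, and the matrix counting injections. If $\mathcal P$ is ordered by cardinality, the two outer factors are triangular with nonzero diagonal. Thus $h$ is invertible, and $f$ is a linear combination of the functions $h(P(\G),(X,z))$. Such a function counts the colorings of $\G$ by $X$ which send $[\G]$ to $z$. By Fourier inversion on $H_2^Q(X)$, it is a linear combination of state sums $\Phi(\G,X,\theta)$.
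\end{proof}

\begin{corol}
The following invariants of classical knots have no extension to comtes of finite rank: the Conway polynomial at any $z\ne0$, and any non-constant Vassiliev invariant.
\end{corol}
\begin{proof}
The quandles of twist knots have two generators, and their Conway polynomials are the polynomials $1+nz^2$. A Vassiliev invariant of the closure of $\beta\sigma_i^{2n}\beta'$ is a polynomial in $n$. If it takes finitely many values, it is constant. An invariant with an extension of finite rank is therefore unchanged by crossing changes in closed braids.
\end{proof}

The Jones polynomial is treated in Section \ref{sn:jones}.

\subsection{Finite type invariants}
Folding also determines the finite type invariants of self-indexed graphs proposed in \cite{gt}. Recall that $\nu$ is of finite type if, for some $n\geq 1$, the sum $\sum_{T\subseteq S}(-1)^{\#T}\nu(\G/T)$ vanishes for every set $S$ of $n$ arrows.

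\begin{propo}
An isotopy invariant of self-indexed graphs of finite type depends only on the number of components.
\end{propo}
\begin{proof}
Let $\G'$ be $\G$ with one extra loop, with any label. Take for $S$ a set of $n$ parallel copies of this loop. By R2, the sum above is $(-1)^n(\nu(\G)-\nu(\G'))$. So loops can be added and deleted freely. To contract an arrow, add a loop with the same label at its source, fold the two by R2, and delete the loop. In this way all arrows can be removed.
\end{proof}

\section{Invariants of welded knots}
Throughout this section, $f$ is an invariant of long welded knots of finite rank.

\subsection{Words and moves}\label{ss:words}
Suppose that some arcs of a diagram, free of arrowheads, are named by letters. A sequence of adjacent arrowheads with signs $\varepsilon_1,\dots,\varepsilon_p$ and tails on the arcs $z_1,\dots,z_p$ is recorded by the word $w=z_p^{\varepsilon_p}\cdots z_1^{\varepsilon_1}$. Since tails commute, and by the second Reidemeister move, only the class of $w$ in the free group matters. The third Reidemeister move, applied one letter at a time, gives the following \emph{substitution rule}, cf.\ \cite{my}. If the word $w$ leads from an arc $x$ to an arc $y$, then a letter $y$ in any other word may be replaced by $wxw^{-1}$.

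For $w=(w_1,\dots,w_b)$, where the $w_i$ are words in $x_0,\dots,x_b$, let $K(w)$ be the long welded knot with consecutive arcs $x_0,\dots,x_b$ and the word $w_i$ between $x_{i-1}$ and $x_i$. Every long welded knot has this form, and \eqref{eq:alex} holds for it. Put
$$r_j(w)=w_jx_{j-1}w_j^{-1}x_j^{-1}.$$
The knot $K(w)$ is unchanged by the following operations.
\begin{itemize}
\item[M1] Multiply $w_i$ on the left by $x_i^{\pm1}$ or on the right by $x_{i-1}^{\pm1}$.
\item[M2] Multiply $w_i$ on the left by a conjugate of $r_j(w)^{\pm1}$, where $j\ne i$.
\item[M3] Replace $(w_i,w_{i+1})$ by $(uw_i,w_{i+1}u^{-1})$, provided that $x_i$ occurs neither in $u$ nor in any $w_j$.
\end{itemize}
Here M1 is the first Reidemeister move and M2 is the substitution rule. In M3 the diagram depends only on the product $w_{i+1}w_i$.

\subsection{The representation of the meridians}
Let $A_n$ be the quotient of $\CC[S_n]$ by the elements on which $f(C[\,\cdot\,])$ vanishes for all contexts $C$. These elements form a two-sided ideal, because a factor can be absorbed in the context. So $A_n$ is an algebra of dimension $\operatorname{rk}_n(f)$.

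Let $F_k$ be the free group on $x_1,\dots,x_k$. For $w\in F_k$, let $\langle w\rangle\in S_{k+1}$ consist of $k$ strands $x_1,\dots,x_k$ without arrowheads and one more strand carrying the word $w$. We obtain a homomorphism $\rho_k:\CC[F_k]\to A_{k+1}$. Denote its kernel by $J_k$ and its image by $R_k$.

A word in $k$ letters, placed in any diagram, can be isolated as a copy of $\langle w\rangle$ by commuting tails. Hence \emph{the value of $f$ depends on this word only through $\rho_k(w)$, and does so linearly}. In particular, $f(K(w))$ is a multilinear function of the elements $\rho_{b+1}(w_i)$.

\begin{theor}\label{th:rep}
Let $d=\operatorname{rk}_{k+2}(f)$. Every irreducible representation of $F_k$ which factors through $R_k$ is the product of a character and a representation with finite image of order at most $d^{k+1}$.
\end{theor}
\begin{proof}
We use two properties of the ideals $J_k$. Let $\chi\in S_{k+1}$ be the invertible string link with one positive arrow from the strand $x_i$ to the strand $x_j$, where $i\ne j$. By the substitution rule, $\langle w\rangle\chi=\chi\langle\varphi(w)\rangle$, where $\varphi$ sends $x_j$ to $x_ix_jx_i^{-1}$ and fixes the other generators. Thus $\varphi(J_k)=J_k$.

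Next, let $\pi_i:F_{k+1}\to F_k$ fix $F_k$ and send $x_{k+1}$ to $x_i$. Given a context $C$ for $S_{k+1}$, form a context $C'$ for $S_{k+2}$ in which the strand $x_{k+1}$ follows the strand $x_i$, with an empty interval between them. Then $C'[\langle w\rangle]=C[\langle\pi_i(w)\rangle]$. Thus $\pi_i(J_{k+1})\subset J_k$. In particular, $\dim R_k\le\dim R_{k+1}\le d$.

Let $\tau$ be an irreducible representation of $F_k$ which kills $J_k$. Fix $i$. For $g\in F_k$, extend $\tau$ to a representation $\tau_g$ of $F_{k+1}$ by $\tau_g(x_{k+1})=\tau(gx_ig^{-1})$. By the two properties, $\tau_g$ kills $J_{k+1}$. By Schur's lemma, $\tau_g$ and $\tau_{g'}$ are isomorphic only if they are equal. But $R_{k+1}$ has at most $d$ simple modules. So $\tau(x_i)$ has at most $d$ conjugates in $\tau(F_k)$.

Rescale the matrices $\tau(x_i)$ to have determinant $1$. In the group they then generate, the centralizer of each generator has index $\le d$, so the center has index $\le d^k$. The center consists of scalars of determinant $1$, so its order is at most $\dim\tau\le d$.
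\end{proof}

Let $H(k,d)$ be the intersection of $[F_k,F_k]$ with all subgroups of $F_k$ of index $\le d^{k+1}$. Let $N(k,d)$ be the $d$-th term of the lower central series of $H(k,d)$.

\begin{corol}\label{co:blind}
If $\operatorname{rk}_{k+2}(f)\le d$, then $f$ does not change when a word in $k$ letters is multiplied by an element of $N(k,d)$.
\end{corol}
\begin{proof}
By the theorem, $\rho_k$ maps $H(k,d)$ to $1+\operatorname{rad}R_k$, and $(\operatorname{rad}R_k)^d=0$.
\end{proof}

\subsection{The Alexander polynomial characterized}
We now show that the Alexander polynomial is all that remains when the finite part in Theorem \ref{th:rep} is removed. Some restriction on the words is necessary, because of the quandle cocycle invariants.

\begin{theor}\label{th:alex}
For every $m\geq1$ there are a subgroup $F^\circ$ of finite index in the free group on $x_0,\dots,x_m$, a nonzero polynomial $q$, and a polynomial function $\Psi$ on $\CC[t^{\pm1}]/(q)$ such that
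$$f(K(w))=\Psi(\Delta_{K(w)}\bmod q)\qquad\text{for all }w_1,\dots,w_m\in F^\circ.$$
\end{theor}

We shall regard the moves M1--M3 as vector fields on an algebraic group, and show that they and their brackets span the tangent spaces to the level sets of $\Delta$. We write the adjoint action as multiplication. For an element $r$ of a complex linear algebraic group $G$, let $\fc(r)$ be the Lie algebra of the Zariski closure of the group generated by $r$.

\begin{lemma}\label{lm:normal}
Let $N$ be the smallest closed normal subgroup of $G$ containing $r$, and let $\fn$ be its Lie algebra. Then the Lie algebra of $[N,N]$ is the span $(N-1)\fn$, and $\fn=(N-1)\fn+\CC[G]\,\fc(r)$.
\end{lemma}
\begin{proof}
The space $(N-1)\fn$ is the Lie algebra of $[N,N^0]$. Modulo this subgroup, $N$ has a center of finite index, and hence a finite commutator subgroup. This gives the first claim. The quotient of $N/[N,N]$ by the connected subgroup with Lie algebra $\CC[G]\fc(r)$ has finite exponent, so it is finite.
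\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alex}]
We may assume that $m\ge2$. Put $b=m+2$, let $F$ be the free group on $x_0,\dots,x_b$, and let $F'$ be generated by the $x_k$ with $k\ne1,b-1$. After renaming the arcs, every list of $m$ words gives the same knot as a list $(1,w_2,\dots,w_{b-1},1)$ in $(F')^b$. So it suffices to prove the formula for all $w\in(F^\circ)^b$, with $F^\circ$ of finite index in $F'$.

\smallskip
\emph{Step 1: the group $G$.} Let $\rho=\rho_{b+1}$. Choose a non-constant polynomial $p$ with $p(0)\ne0$ which annihilates the conjugation by each $\rho(x_k)$ on $R_{b+1}$. Put $q=(t-1)^2p$. Consider the direct sum of the following finite dimensional representations of $F$:
\begin{itemize}
\item the representation $\rho$;
\item the representation $w\mapsto\left(\begin{smallmatrix}t^{|w|}&(\partial_kw)_k\\0&1\end{smallmatrix}\right)$ over $\CC[t^{\pm1}]/((t-1)p)$;
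\item for each $k$, the homomorphism to $(\CC[t^{\pm1}]/(q))^\times$ sending $x_k$ to $t$ and the other generators to $1$.
\end{itemize}
Let $G$ be the Zariski closure of the image, with Lie algebra $\fg$. By Theorem \ref{th:rep}, $G^0$ acts by scalars on every composition factor, and $U=[G,G]^0$ is unipotent. Let $\fu$ be the Lie algebra of $U$. The Fox derivatives of elements of $[F,F]$ are divisible by $t-1$, so the choice of $p$ gives
\begin{equation}\label{eq:p}
p(x_k)\,\fu=0\quad\text{for all }k.
\end{equation}

Both $f(K(w))$ and $\Delta_{K(w)}\bmod q$ extend to regular maps on $G^b$, which we call $f$ and $\Delta$. For $\Delta$ this follows from \eqref{eq:alex}, since $D'(1)$ is an integral linear combination of the exponent sums of the $x_k$ in the $w_i$. The values of $\Delta$ lie in $1+B$, where $B=(t-1)^2\CC[t^{\pm1}]/(q)$ has dimension $\deg p$. By density, $f$ and $\Delta$ are invariant under M1 and M2 on all of $G^b$. Let $G'$ be the identity component of the closure of $F'$, with Lie algebra $\fg'$, and put $Y=(G')^b$. On $Y$, both maps are also invariant under M3 for $i=1,b-1$ and $u\in G'$.

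Let $w_2$ lie in the commutator subgroup of $\langle x_0,x_2\rangle$ and let the other $w_i$ be trivial. Then $\Delta-1=(t-1)\partial_2w_2$. This is additive in $w_2$ and takes all values in $(t-1)^2\ZZ[t^{\pm1}]$. So it defines a surjective homomorphism from a unipotent subgroup of $G'$ to $B$. Hence $\Delta:Y\to1+B$ has a polynomial section $\sigma$ with $\sigma(1)=\mathbf 1=(1,\dots,1)$.

\smallskip
\emph{Step 2: vector fields.} We write a tangent vector to $G^b$ at $w$ as $\sum_i\xi_i^{(i)}$, where $\xi^{(i)}$ is the velocity of $w_i\mapsto\exp(\epsilon\xi)w_i$. Let $N_j(w)$ be the smallest closed normal subgroup of $G$ containing $r_j(w)$, and $\fn_j(w)$ its Lie algebra. They depend only on $w_j$. We omit $w$ when $w=\mathbf 1$. A \emph{section of $\fn_j$} is a holomorphic function $\xi(w_j)\in\fn_j(w)$, defined for $w_j$ near $1$. By M2, the vector field $\xi^{(i)}$ annihilates $f$ and $\Delta$ for each $i\ne j$.

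Every vector of $\fn_j$ extends to a section. By Lemma \ref{lm:normal}, there are two cases to check. A vector $(n-1)\eta$, with $n$ a product of conjugates of $r_j^{\pm1}$, extends by replacing $r_j$ with $r_j(w)$. A vector of $\fc(r_j)$ is the sum of an operator which is scalar on each generalized eigenspace of $r_j$ and a multiple of the logarithm of the unipotent part of $r_j$. The possible scalars depend only on the multiplicative relations among the eigenvalues. For $w_j\in G^0$ the eigenvalues of $r_j(w)$ are constant, so the same formula gives a holomorphic family of vectors in $\fc(r_j(w))$.

We denote by $\lambda_j(w)$ the logarithm of the unipotent part of $r_j(w)$. In $G/N_j$ we have $r_j(w)=w_jx_jw_j^{-1}x_j^{-1}$, which is unipotent for $w_j\in G^0$. Therefore the derivative of $\lambda_j$ at $w_j=1$ in a direction $\xi$ satisfies
\begin{equation}\label{eq:der}
d\lambda_j(\xi)\equiv(1-x_j)\xi\pmod{\fn_j}.
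\end{equation}

Let $Z\subset\fg^b$ be the space of values at $\mathbf 1$ of all continuous families of tangent vectors to $G^b$, defined at the points of $Y$ near $\mathbf 1$, which are killed by $df$ and $d\Delta$. We claim that
\begin{equation}\label{eq:codim}
\operatorname{codim}Z\le\deg p .
\end{equation}

\emph{Step 3: proof of \eqref{eq:codim}.} Let $\phi=(\phi_1,\dots,\phi_b)\in(\fg^*)^b$ vanish on $Z$. By Step 2, $\phi_i$ kills $\fn_j$ for $j\neq i$. Modulo the groups $N_j$ with $j\ne i$, each $x_k$ equals $x_{i-1}$ or $x_i$. So by M1, $\phi_i$ also kills every $\fc(x_k)$. By M3, we have $\phi_1=\phi_2$ and $\phi_b=\phi_{b-1}$ on $\fg'$. Since $\fg=\fg'+\fn_2+\fn_{b-1}$, it follows that $\phi$ is determined by the $\phi_i$ with $1<i<b$. Fix such an $i$.

Let $j\ne i$, let $\xi$ be a section of $\fn_i$, and let $a\in\CC[G]$. The bracket of the fields $\xi^{(j)}$ and $(a\lambda_j)^{(i)}$ annihilates $f$ and $\Delta$. Evaluating it at $\mathbf 1$ and using \eqref{eq:der}, we get
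\begin{equation}\label{eq:br}
\phi_i\bigl(a(1-x_j)\xi\bigr)=\phi_j\bigl(d\xi(a\lambda_j)\bigr).
\end{equation}

Take first $a=(n-1)g$ with $n\in N_i$ and $g\in G$. Then $a\lambda_j\in\fn_i$. For $w_i\in N_i$ we have $N_i(w)\subset N_i$, so $d\xi(a\lambda_j)\in\fn_i$ and the right-hand side of \eqref{eq:br} vanishes. Use this for $j=i-1$ and $j=i+1$. Modulo the $N_l$ with $l\neq i$, the elements $x_{i-1},x_{i+1}$ generate a dense subgroup. Hence $\phi_i$ kills $(N_i-1)I\fn_i$, where $I$ is the augmentation ideal of $\CC[G]$. By Lemma \ref{lm:normal}, $\fn_i=I\fn_i+\fc(r_i)$. For $\xi\in\fc(r_i)$ and $n=gr_i^{\pm1}g^{-1}$ we have
$$(n-1)\xi=(n-1)(1-g)\xi.$$
These elements $n$ generate a dense subgroup of $N_i$. Thus $\phi_i$ kills $(N_i-1)\fn_i$, the Lie algebra of $[N_i,N_i]$.

We may therefore compute $\phi_i$ in the quotient $\bar G$ of $G$ by $[N_i,N_i]$ and the $N_j$ with $j\ne i$. There $\bar N_i$ is abelian, and all the $x_k$ are congruent modulo $\bar N_i$. They act on $\bar\fn_i$ by one operator $t$, and $\bar\fu=(1-t)\bar\fn_i$. The operator $1-t$ kills the Lie algebra of the maximal torus of $\bar N_i$, since it maps this algebra both into itself and into $\bar\fu$. By Lemma \ref{lm:normal}, $\bar\fu=\CC[t^{\pm1}](1-t)\lambda_i$. As $\fg=\fu+\sum_k\fc(x_k)$, the functional $\phi_i$ is determined by
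$$\psi_i(a)=\phi_i\bigl(a(t)(1-t)\lambda_i\bigr),\qquad a\in\CC[t^{\pm1}].$$
By \eqref{eq:p}, $\psi_i$ vanishes on the ideal $(p)$.

Finally, let $1<j<b$ and $j\ne i$. Apply \eqref{eq:br} with $\xi=\lambda_i$ and with $a$ a Laurent polynomial in $x_j$. By \eqref{eq:der}, it says that $\psi_i=\psi_j$. So $\phi$ is determined by one linear functional on $\CC[t^{\pm1}]/(p)$. This proves \eqref{eq:codim}.

\smallskip
\emph{Step 4.} The map $\Delta|_Y$ is a submersion at $\mathbf 1$, of rank $\deg p$. By \eqref{eq:codim} and continuity, the families of Step 2 span $\ker d\Delta$ at all points of $Y$ near $\mathbf 1$. Hence, near $\mathbf 1$, the function $f|_Y$ is constant on the fibers of $\Delta|_Y$, that is, $f=f\circ\sigma\circ\Delta$. Both sides are regular on the irreducible variety $Y$, so they agree everywhere. We take $\Psi=f\circ\sigma$, extended to a polynomial on $\CC[t^{\pm1}]/(q)$, and let $F^\circ$ be the preimage of $G'$ in $F'$.
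\end{proof}

\section{The Jones polynomial}\label{sn:jones}
\subsection{Plats}
Let $\beta$ be an element of the classical pure braid group $P_{2k}$. Join its strands in the pairs $(1,2),\dots,(2k-1,2k)$ by caps at the top, and in the pairs $(2,3),\dots,(2k-2,2k-1)$ by cups at the bottom. This gives a long classical knot $K_\beta$ of bridge number $\le k$, which is trivial for $\beta=1$. In a product of braids, the right factor is drawn on top.

Name the caps $x_1,\dots,x_k$ and put $y_{2i-1}=y_{2i}=x_i$. Going down through $\beta$, we use the substitution rule to move the tail of each crossing to the caps. The part of the $j$-th strand above a given level then carries a word $a_j\in F_k$ (read downwards), and its meridian at this level is $m_j=a_jy_ja_j^{-1}$. When the $j$-th strand passes under the $i$-th, $a_j$ is replaced by $m_i^{\pm1}a_j$. The sign depends on the orientation of the $i$-th strand and on the side from which the $j$-th strand comes.

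These rules respect the braid relations. They define an action of $P_{2k}$ on $\Gamma^{2k}$ for any quotient $\Gamma$ of $F_k$. If $(a_1,\dots,a_{2k})=\beta(1,\dots,1)$ in $F_k^{2k}$, then
\begin{equation}\label{eq:plat}
K_\beta=K(a_1^{-1},\,a_3^{-1}a_2,\,\dots,\,a_{2k-1}^{-1}a_{2k-2},\,a_{2k}).
\end{equation}
Taking for $\Gamma$ a suitable finite group, we obtain from Theorem \ref{th:alex} a statement about classical knots.

\begin{corol}
Let $f$ be an invariant of long welded knots of finite rank. For $\beta$ in a subgroup of finite index of $P_{2k}$, the number $f(K_\beta)$ is a polynomial in finitely many values and derivatives of the Alexander polynomial of $K_\beta$. \hfill\qed
\end{corol}

\subsection{Pushing a band}
From now on $k=4$. Fix $d$, and put $\Gamma=F_4/N(4,d)$ and $\Lambda=H(4,d)/N(4,d)$. The group $\Lambda$ is nilpotent, and $\Gamma/\Lambda$ embeds in the product of $\ZZ^4$ and a finite quotient of $F_4$.

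Let $P\subset P_8$ consist of the braids in which the strands $3,\dots,8$ stay straight, while the strands $1,2$ travel around them together as a flat band. The two sides of the band have opposite orientations. So a strand passing under the band has its word multiplied by $\mu^{\pm1}$, where $\mu$ is $m_1m_2^{-1}$ or $m_1^{-1}m_2$, according to the conventions. When the band passes under the $i$-th strand, $a_1$ and $a_2$ are both multiplied by the same element $m_i^{\pm1}$, and $\mu$ is conjugated by it.

Start from a point of $\Lambda^8$. Then at every level $\mu,a_3,\dots,a_8$ lie in $\Lambda$, and $a_1\equiv a_2$ modulo $\Lambda$. The final class of $a_1$ defines a homomorphism $P\to\Gamma/\Lambda$. Its kernel $P^\circ$ preserves $\Lambda^8$.

\begin{lemma}\label{lm:push}
The group $P^\circ$ acts on $\Lambda^8$ through a solvable group.
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda_1\supset\Lambda_2\supset\cdots$ be the lower central series. We prove by induction on $i$ that the action on $(\Lambda/\Lambda_i)^8$ is solvable. Compute modulo $\Lambda_{i+1}$, so that $M=\Lambda_i/\Lambda_{i+1}$ is central in $\Lambda$. For $u\in P^\circ$, $a\in\Lambda^8$ and $z\in M^8$ we have
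$$u(za)=L_u(z)\,u(a),\qquad \mu(za)=\nu(z)\,\mu(a).$$
Here $L_u:M^8\to M^8$ and $\nu:M^8\to M$ are homomorphisms. They do not depend on $a$, because $\Gamma$ acts on $M$ through $\Gamma/\Lambda$.

The braid $u$ multiplies $a_1,a_2$ by an element $g\in\Lambda$ and conjugates $\mu$ by it. Replacing $a$ by $za$ changes $g$ only by a central element. Hence $\nu L_u=\nu$. If $\nu(z)=0$, then the values of $\mu$ at all levels are unaffected by $z$, so $L_u$ preserves $z_3,\dots,z_8$. If moreover $z_3=\dots=z_8=0$, then $g$ is unaffected too, and $L_u(z)=z$. Thus the maps $L_u$ act trivially on the factors of a filtration of length $3$, and they form a nilpotent group.

Suppose that $L_u$ is the identity and that $u$ acts trivially modulo $\Lambda_i$. Then $u$ multiplies $a$ by an element of $M^8$ which depends only on $a$ modulo $\Lambda_i$. Any two such transformations commute. This completes the induction.
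\end{proof}

\subsection{Knots with trivial welded invariants}
Let $t=A^{-4}$ be a nonzero complex number with $t^4\ne1$ and $t^6\ne1$. Let $W(n,c)$ be the reduced Kauffman bracket skein space of a disk with $n$ points of color $1$ and one point of color $c$. The colors $0,1,2,3$ are all admissible. We use the following theorem of Freedman, Larsen and Wang \cite{flw} and Kuperberg \cite{ku}: \emph{if $n\ge5$ and $\dim W(n,c)>1$, then the braid group $B_n$ has Zariski dense image in $\operatorname{PGL}(W(n,c))$}.

The group $\operatorname{PGL}$ is connected and simple. So density passes to subgroups of finite index and to normal subgroups with virtually solvable quotient. The commutator subgroup of a linear group which is dense in $\operatorname{PGL}$ is dense in $\operatorname{SL}$.

\begin{theor}\label{th:jones}
Let $t\neq0$, $t^4\ne1$, $t^6\ne1$ and $d\ge1$. There are classical knots $K_1,K_2,\dots$ of bridge number at most $4$ with the following properties.
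\begin{enumerate}
\item The values $V_{K_i}(t)$ of their Jones polynomials are pairwise distinct.
\item $f(K\#K_i)=f(K)$ for every long welded knot $K$ and every invariant $f$ with $\operatorname{rk}_6(f)\le d$.
\end{enumerate}
\end{theor}
\begin{proof}
Put $W=W(8,0)$. The caps define a vector $v\in W$. The cups, with an arc joining the two ends, define a covector $\eta$, and $\eta(v)=-A^2-A^{-2}\ne0$. Write $W=W_0\oplus W_2$ according to the total color of the first two strands. The space $W_0$ is spanned by diagrams with a cap on these strands. This cap can be retracted along the band, so $P$ acts trivially on $W_0$. The group $P$ preserves $W_2\cong W(6,2)$.

We claim that $P$ is dense in $\operatorname{PGL}(W_2)$. It is normalized by the group $B_6$ of the last six strands, which is dense. So it suffices to find one element of $P$ which is not scalar on $W_2$. Take the loop of the band around the third strand. It is the product of $\sigma_1^{-2}$, which is scalar on $W_2$, and the full twist of the first three strands. The total colors $1$ and $3$ of these strands both occur in $W_2$. The corresponding eigenvalues of the full twist have ratio $t^{\pm3}\ne1$. This proves the claim.

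By Lemma \ref{lm:push}, a sufficiently deep term $P'$ of the derived series of $P^\circ$ acts trivially on $\Lambda^8$. By the claim, $P'$ is dense in $\operatorname{SL}(W_2)$.

Let $S\subset P_8$ be the kernel of the action on $(\Gamma/\Lambda)^8$. Since $P_8$ acts on $(\ZZ^4)^8$ by translations, $P_8/S$ is virtually abelian. So $S$ is dense in $\operatorname{PGL}(W)$. Choose $\beta\in S$ such that $\beta v\notin W_0$ and $\eta\circ\beta^{-1}$ does not vanish on $W_2$.

For $u\in P'$, consider the knot $K_{\beta^{-1}u\beta}$. The point $\beta(1,\dots,1)$ lies in $\Lambda^8$, so it is fixed by $u$. Hence $\beta^{-1}u\beta$ fixes $(1,\dots,1)\in\Gamma^8$. All the words in \eqref{eq:plat} then belong to $N(4,d)$, and Corollary \ref{co:blind} gives (2). Note that the proof of this corollary uses only the bound on $\operatorname{rk}_6(f)$.

The diagram has writhe $0$, since the crossings of $\beta$ and $\beta^{-1}$ cancel, and so do those of the two sides of the band. Its Jones polynomial at $t$ is therefore $\eta(\beta^{-1}u\beta v)/\eta(v)$. By the choice of $\beta$, this is a non-constant regular function of $u\in\operatorname{SL}(W_2)$. It takes infinitely many values on the dense subgroup $P'$, which gives (1).
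\end{proof}

\begin{corol}\label{co:jones}
If $t\ne0$, $t^4\ne1$ and $t^6\ne1$, then the invariant $V_K(t)$ of classical knots is not a function of finitely many invariants of finite rank of long welded knots, or of comtes. The same holds for $V_K(t)^2$.
\end{corol}
\begin{proof}
For welded knots this is immediate from Theorem \ref{th:jones}. For comtes, the quandles of the $K_i$ have four generators, and we apply Theorem \ref{th:comte}.
\end{proof}

\subsection{The remaining values}
The condition on $t$ cannot be weakened. For a knot we have, see \cite{li,jvw},
$$V(1)=V(e^{\pm2\pi i/3})=1,\quad V(-1)=\Delta(-1),\quad V(\pm i)=(-1)^{c},\quad V(e^{\pm\pi i/3})^2=(-3)^{e},$$
where $c=\Delta''(1)/2$ and $3^{e+1}$ is the number of Fox $3$-colorings. All the right-hand sides make sense for long welded knots and have finite rank. For $\Delta(-1)$ and $c$ this was shown in \S\ref{ss:ex}. An integer matrix of finite rank has finitely many distinct rows modulo $2$, which settles $(-1)^c$. Finally, $e(C[T])$ is the sum of a function of $C$, a function of $T$, and a number determined by the two spaces of colors which occur at the junctions. There are finitely many such spaces.

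Thus $V_K(t)^2$ extends to an invariant of long welded knots of finite rank if and only if $t^4=1$ or $t^6=1$. For $V_K(t)$ itself, the only undecided values are $t=e^{\pm\pi i/3}$.

\end{document}
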